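\documentclass[11pt,twoside,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}

\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Optimal spectral bounds for Jacobi matrices]{Optimal spectral bounds\\ for unbounded Jacobi matrices with\\ almost monotonic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47B36, 42C05. Secondary: 60J80}
\keywords{Jacobi matrix, spectral gap, Hardy inequality, continuous spectrum}

\begin{document}

\begin{abstract}
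We compare a Jacobi matrix having almost monotonic weights with a birth and death chain. The Hardy constant of the chain bounds every gap in the essential spectrum, and its capacity bounds the spectral measure near every point. Both bounds are attained for every admissible growth of the weights. This gives an optimal form of a theorem of Świderski. For nondecreasing unbounded weights and zero diagonal, no gap is longer than $2\pi\liminf a_n/n$, and $2\pi$ is the best constant. We also find the least possible dimension of the spectral measure when $a_n=O(n^\beta)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $a_n>0$ and $b_n\in\RR$ for $n\ge0$, and put $a_{-1}=0$. The \emph{Jacobi matrix} with these entries is the operator
\[
 (Cu)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}
\]
on its maximal domain in $\ell^2$. It is self-adjoint under Carleman's condition $\sum 1/a_n=\infty$ (see \cite{Si}). We then write $\sigma(C)$, $\sigma_p(C)$ and $\sigma_{ess}(C)$ for its spectrum, its set of eigenvalues and its essential spectrum, and $\mu$ for the spectral measure of the cyclic vector $\delta_0=(1,0,\ldots)$. A \emph{gap} is an open interval disjoint from $\sigma_{ess}(C)$. We put $x^-=\max(-x,0)$.

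For unbounded entries that satisfy conditions of bounded variation, the spectrum can be found from the asymptotics of solutions (see \cite{Cl}, \cite{JM}, \cite{AG}, \cite{ST}). Perturbations of power-like weights were treated with Weyl sequences in \cite{M2}. Weights that are merely monotonic need other methods. Building on commutator ideas of Dombrowski and on \cite{Cl}, Świderski \cite{S1} introduced an auxiliary positive sequence $\{\alpha_n\}$. With
\[
 r_n=\frac{\alpha_{n-1}}{\alpha_n}\frac{a_n}{a_{n-1}},
\]
his conditions read
\begin{flalign}
 \tag{a} &\lim_{n\to\infty}a_n=\infty,&\\
 \tag{b} &\sum_{n=1}^\infty\Big[\frac{a_{n+1}\alpha_{n+1}}{a_n\alpha_n}-r_n\Big]^-<\infty,\\
 \tag{c} &\sum_{n=1}^\infty\frac{|1-r_n|}{a_n}<\infty,\\
 \tag{d} &\sum_{n=1}^\infty\frac{|b_{n+1}-r_nb_n|}{a_n}<\infty,\\
 \tag{e} &\sum_{n=0}^\infty\frac1{a_n\alpha_n}=\infty,\\
 \tag{f} &\lim_{n\to\infty}r_n=1,\\
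 \tag{g} &\limsup_{n\to\infty}\frac{|b_n|}{a_n}<2.
\end{flalign}
The main theorem of \cite{S1} states that (a)--(g) imply $\sigma(C)=\RR$ and $\sigma_p(C)=\emptyset$. Its extension to block matrices \cite{S2} keeps analogues of all four conditions (b)--(e).

Condition (e) says that the birth and death chain with conductances $a_n\alpha_n$ is recurrent. We show that this chain controls $C$ whether it is recurrent or not. For real, finitely supported $f$ let
\[
 \cE(f)=\sum_{n=0}^\infty a_n\alpha_n(f_{n+1}-f_n)^2,\qquad
 \cM(f)=\sum_{n=0}^\infty\frac{\alpha_n}{a_n}f_n^2 .
\]
We define the Hardy constant at infinity, the capacity and a growth rate by
\begin{equation}\label{eq:def}
\begin{aligned}
 h&=\lim_{N\to\infty}\inf\{\cE(f)\colon \cM(f)=1,\ f_n=0\text{ for }n\le N\},\\
 \capa(\epsilon)&=\inf\{\cE(f)+\epsilon^2\cM(f)\colon f_0=1\},\\
 \kappa&=\liminf_{n\to\infty}\ \alpha_n\Big(\sum_{k=0}^n\frac{\alpha_k}{a_k}\Big)^{-1}.
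\end{aligned}
\end{equation}
The size of $\mu$ near $\lambda$ will be measured by
\[
 P_C(\lambda,\epsilon)=\int\frac{\epsilon^2\,d\mu(x)}{(x-\lambda)^2+\epsilon^2}\ \ge\ \frac12\,\mu([\lambda-\epsilon,\lambda+\epsilon]).
\]

\begin{thmx}\label{thm:A}
Assume Carleman's condition and \textup{(a), (b), (d), (f), (g)}.
\begin{enumerate}
\item[(i)] Every gap of $C$ has length at most $4\sqrt h$, and $2\kappa\le4\sqrt h\le2\pi\kappa$. In particular, $\sigma(C)=\RR$ if $\kappa=0$.
\item[(ii)] If also \textup{(c)} holds, then for every compact $K\subset\RR$ there is $c>0$ such that
\[
 \frac{\epsilon^2}{c\capa(\epsilon)}\le P_C(\lambda,\epsilon)\le c\capa(\epsilon)\qquad(\lambda\in K,\ 0<\epsilon\le1).
\]
\item[(iii)] The bounds $4\sqrt h$ and $c\capa(\epsilon)$ are optimal for every such pair $\{a_n\}$, $\{\alpha_n\}$. Namely, define $\widetilde C$ and $\widetilde\alpha$ by
\[
 \widetilde a_{2k}=a_{2k},\quad
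 \widetilde a_{2k-1}=\frac{a_{2k}}{\sqrt{r_{2k-1}r_{2k}}},\quad
 \widetilde b_n=0,\quad
 \widetilde\alpha_n=\frac{\widetilde a_n}{a_n}\alpha_n .
\]
They satisfy the assumptions of the theorem, and also \textup{(c)} if the original pair does. They have the same $h$ and, up to a bounded factor, the same capacity. The interval $(-2\sqrt h,2\sqrt h)$ is a gap of $\widetilde C$, and $P_{\widetilde C}(0,\epsilon)\ge c'\capa(\epsilon)$ for some $c'>0$ and all $0<\epsilon\le1$.
\end{enumerate}
\end{thmx}

Theorem~\ref{thm:A} contains the theorem of \cite{S1}, because there (e) implies Carleman's condition, $\kappa=0$ and $\capa(0+)=0$ (see Remark~\ref{rem:contains}). It also separates the two conclusions of that theorem. For the absence of eigenvalues, (e) is the exact threshold. For $\sigma(C)=\RR$, condition (c) is not needed, and the exact threshold is the much weaker condition $\kappa=0$.

We deduce (i) and (ii) from Theorem~\ref{thm:general}, which assumes none of (b)--(e). The choice $\alpha_n=a_n$ gives the following.

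\begin{corx}\label{cor:B}
Assume that $a_n\to\infty$, $\liminf a_n/n<\infty$ and
\[
 \sum_{n=0}^\infty\Big[\frac{a_{n+1}}{a_n}-1\Big]^-<\infty,\qquad
 \sum_{n=0}^\infty\frac{|b_{n+1}-b_n|}{a_n}<\infty .
\]
Then $C$ is self-adjoint and every gap has length at most
\[
 \min\Big\{2\pi\liminf_{n\to\infty}\frac{a_n}n,\ 2\limsup_{n\to\infty}\frac{a_n}n\Big\}.
\]
Thus $\sigma(C)=\RR$ if $\liminf a_n/n=0$. If $a_n=O(n^\beta)$ with $0<\beta<1/2$, then $\mu([\lambda-\epsilon,\lambda+\epsilon])\le c\,\epsilon^{(1-2\beta)/(1-\beta)}$ locally uniformly in $\lambda$.
\end{corx}

In this case (e) becomes $\sum a_n^{-2}=\infty$. So, on the scale of powers, the growth allowed for $\sigma(C)=\RR$ rises from $O(\sqrt n)$ to $o(n)$. Condition (g) is absent because it follows from the others, which answers a question in the arXiv version of \cite{S1}.

In Section~\ref{sec:examples} we show that the constants $2\pi$ and $2$ and the exponent are best possible. The examples also show that under (a)--(g) the spectrum may be purely singular continuous, and that for every $\beta>1/2$ monotonic weights of size $O(n^\beta)$ may give dense pure point spectrum.

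Our next result concerns Chihara's one-quarter class \cite{Ch}. Its ``if'' part was proved in \cite{S1} under the stronger assumption $\sum1/a_n=\infty$.

\begin{corx}\label{cor:C}
Assume that $a_n\to\infty$, $\sum[a_{n+1}/a_n-1]^-<\infty$ and $a_{n-1}-b_n+a_n\to M\in\RR$. Then $C$ is self-adjoint, and
\[
 \sigma_{ess}(C)=[-M,\infty)\quad\text{if and only if}\quad\liminf_{n\to\infty}\frac{a_n}{n^2}=0 .
\]
\end{corx}

The proof of Theorem~\ref{thm:A} starts from the quadratic form $S_n$ of \cite{S1}. We write it as the squared modulus of a Prüfer variable of the kind used in \cite{KLS} and \cite{Br}. The modulus gives (ii), in the spirit of \cite{JL}. For (i) we follow the difference of the arguments at the two ends of a gap, as in renormalized oscillation theory \cite{Te}. Remling and Scarbrough \cite{RS} used such a difference to compare a canonical system with its diagonal part up to constant factors (see also \cite{RW}). Here an averaging argument turns the difference into a positive supersolution of the Riccati equation of the chain, with no loss in the constant and no restriction on the jumps of the weights. The matrix $\widetilde C$ is modelled on the doubled weights of \cite{DP} and \cite{M1}.

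Section~\ref{sec:tools} collects auxiliary facts, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:A}. In Section~\ref{sec:special} we prove Corollary~\ref{cor:B} and two results in which (b) or (d) may fail. Section~\ref{sec:appl} treats birth and death processes and Corollary~\ref{cor:C}. The examples are in Section~\ref{sec:examples}.

\section{Tools}\label{sec:tools}

The letter $c$ denotes positive constants that may change from line to line. We write $x_n\sim y_n$ if $x_n/y_n\to1$, and $x_n\asymp y_n$ if this ratio lies between two positive constants.

For positive sequences $\tau$ and $\Gamma$, we define $h(\tau,\Gamma)$, $\capa_{\tau,\Gamma}$ and $\kappa(\tau,\Gamma)$ by \eqref{eq:def}, with $\tau_n$ in place of $1/a_n$ and $\Gamma_n$ in place of $\alpha_n$. The forms are then
\[
 \cE(f)=\sum_n\frac{\Gamma_n}{\tau_n}(f_{n+1}-f_n)^2,\qquad \cM(f)=\sum_n\Gamma_n\tau_nf_n^2 .
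\]
Multiplying $\Gamma$ by a positive sequence with a positive finite limit does not change $h$. It does not change $\kappa$ either, provided $\sum\Gamma_n\tau_n=\infty$. The first two propositions use standard arguments from the theory of Hardy inequalities.

\begin{proposition}\label{prop:hardy}
Let $M_n=\sum_{k\le n}\Gamma_k\tau_k$ and $R_n=\sum_{k\le n}\tau_k/\Gamma_k$. Then
\begin{equation}\label{eq:cap}
 1/R_\infty\le\capa_{\tau,\Gamma}(\epsilon)\le1/R_n+\epsilon^2M_n\qquad(n\ge0).
\end{equation}
Suppose that $\tau_n\to0$, $\sum\tau_n=\infty$ and $\Gamma$ is nondecreasing. Then $h=h(\tau,\Gamma)$ and $\kappa=\kappa(\tau,\Gamma)$ satisfy $\kappa/2\le\sqrt h\le\pi\kappa/2$, and both vanish if $R_\infty=\infty$.
\end{proposition}

\begin{proof}
Put $M_{-1}=R_{-1}=0$. The lower bound in \eqref{eq:cap} is the Schwarz inequality applied to $1=\sum(f_k-f_{k+1})$. For the upper bound take $f_k=\max(0,1-R_{k-1}/R_n)$.

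Summation by parts gives
\begin{equation}\label{eq:parts}
 \cM(f)=\sum_nM_n(f_n^2-f_{n+1}^2)\le2\sum_nM_nf_n(f_n-f_{n+1}).
\end{equation}
If $f_n=0$ for $n\le N$, the right-hand side is at most $2\sup_{n>N}(M_n/\Gamma_n)\sqrt{\cE(f)\cM(f)}$. Hence $\sqrt h\ge\kappa/2$.

Now suppose $\kappa<\infty$, and let $n\to\infty$ along a subsequence on which $\Gamma_n/M_n\to\kappa$. The points $t_k=M_{k-1}/M_n$, $0\le k\le n+1$, partition $[0,1]$. The mesh tends to zero, since $M_n\to\infty$ and $t_{k+1}-t_k=\tau_k\Gamma_k/M_n\le\tau_k\Gamma_n/M_n$. Fix $N$, and let $f_k=\cos(\pi t_k/2)$ for $N<k\le n+1$ and $f_k=0$ otherwise. The mean value theorem and convergence of Riemann sums give
\[
 \cM(f)=\Big(\frac12+o(1)\Big)M_n,\qquad
 \cE(f)\le\frac{\Gamma_N}{\tau_N}+\Big(\frac12+o(1)\Big)\frac{\pi^2\Gamma_n^2}{4M_n}.
\]
So $\sqrt h\le\pi\kappa/2$.

Finally, if $\kappa>0$, then $\tau_n/\Gamma_n=(M_n-M_{n-1})/\Gamma_n^2\le c(1/M_{n-1}-1/M_n)$ for $n\ge1$, and so $R_\infty<\infty$.
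\end{proof}

\begin{proposition}\label{prop:riccati}
Let $\tau_n\to0$ and $s>0$. Suppose that a bounded positive sequence $\{y_n\}$ satisfies
\[
 \frac{\Gamma_{n+1}}{\Gamma_n}\,y_{n+1}\ge y_n+s\tau_n(1+y_n^2)
\]
for large $n$. Then $h(\tau,\Gamma)\ge s^2$.
\end{proposition}

\begin{proof}
Denote the right-hand side by $\bar y_n$, and fix $0<t<s$. For large $n$,
\[
 \frac{\bar y_n}{1+t\tau_n\bar y_n}\ge\bar y_n-t\tau_n\bar y_n^2\ge y_n+t\tau_n .
\]
Minimizing over $f_{n+1}$, we get
\[
 \frac{(f_{n+1}-f_n)^2}{\tau_n}+t\bar y_nf_{n+1}^2\ge\frac{t\bar y_nf_n^2}{1+t\tau_n\bar y_n}\ge(ty_n+t^2\tau_n)f_n^2 .
\]
Multiply by $\Gamma_n$, use $\Gamma_n\bar y_n\le\Gamma_{n+1}y_{n+1}$ and sum over $n$. If $f$ vanishes on a long enough initial segment, the terms containing $y$ cancel, and $\cE(f)\ge t^2\cM(f)$.
\end{proof}

\begin{proposition}\label{prop:var}
Let $C$ be self-adjoint, and let $u$ run over nonzero, real, finitely supported sequences. Then
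\[
 \sup_u\frac{\epsilon^2u_0^2}{\|(C-\lambda)u\|^2+\epsilon^2\|u\|^2}\le P_C(\lambda,\epsilon)
 =\inf_u\big(\|\delta_0-(C-\lambda)u\|^2+\epsilon^2\|u\|^2\big).
\]
\end{proposition}

\begin{proof}
Represent $C$ as multiplication by $x$ in $L^2(\mu)$, with $\delta_0$ as the constant $1$. The inequality is the Schwarz inequality. The equality holds because $\min_\xi\big((1-t\xi)^2+\epsilon^2\xi^2\big)=\epsilon^2/(t^2+\epsilon^2)$, the minimum is attained at $\xi=t/(t^2+\epsilon^2)$, and finitely supported sequences form a core for $C$.
\end{proof}

Let $d(z,\zeta)$ be the distance in the upper half-plane for the metric $|dz|/\im z$. This metric dominates both $|d\log z|$ and $|d\log\im z|$. Joining $z$ to $\zeta$ by a horizontal and a vertical segment, we therefore obtain
\begin{equation}\label{eq:hyp}
 \max\Big(\Big|\log\frac\zeta z\Big|,\Big|\log\frac{\im\zeta}{\im z}\Big|\Big)\le d(z,\zeta)\le\frac{|\re(\zeta-z)|}{\im z}+\Big|\log\frac{\im\zeta}{\im z}\Big| .
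\end{equation}
Let $\Psi_t$ be the flow of the equation $\dot\phi=\sin\phi$. It preserves $[0,\pi)$, and there $\tan(\Psi_t(\phi)/2)=e^t\tan(\phi/2)$.

\begin{proposition}\label{prop:geom}
Let $d=d(z,\zeta)$, and let $T$ be the real-linear map of $\mathbb C$ with $T1=1$ and $Tz=\zeta$. Let $\widehat T\colon\RR\to\RR$ be the continuous map that $T$ induces on arguments, with $\widehat T0=0$. Then
\[
 \frac{|TZ|^2}{\im\zeta}\le e^d\frac{|Z|^2}{\im z},\qquad|\widehat T\theta-\theta|\le d .
\]
If $0\le\theta_1-\theta_2<\pi$, then $\theta_1-\theta_2\le\Psi_d(\widehat T\theta_1-\widehat T\theta_2)$.
\end{proposition}

\begin{proof}
We have $TZ=\big((\zeta-\bar z)Z-(\zeta-z)\bar Z\big)/(z-\bar z)$ and $\det T=\im\zeta/\im z$. The ratio of the singular values of $T$ is thus
\[
 \frac{|\zeta-\bar z|+|\zeta-z|}{|\zeta-\bar z|-|\zeta-z|}=e^d .
\]
So, up to rotations on both sides, $T/\sqrt{\det T}$ is the diagonal matrix with entries $e^{d/2}$ and $e^{-d/2}$. This gives the first inequality.

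The diagonal matrix acts on arguments as the flow of $\dot\theta=-\frac12\sin2\theta$ at time $d$. The difference $\phi$ of two solutions of this equation satisfies $|\dot\phi|\le|\sin\phi|\le1$. The bound by $1$, together with $\widehat T0=0$, gives the second inequality. The bound by $|\sin\phi|$, used backwards in time, gives the third.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Throughout this section we assume Carleman's condition, (a), (f) and (g). For $n\ge1$ put
\[
 m_n=\frac{\alpha_{n-1}}{a_{n-1}},\qquad\gamma_n=a_n\sqrt{m_nm_{n+1}} .
\]
Then $r_n=m_n/m_{n+1}$, $\gamma_n=\alpha_n\sqrt{r_n}$ and $a_n\alpha_n=\gamma_n^2/m_n$.

Fix a compact set $K\subset\RR$ and $\lambda\in K$. For $n\ge n_0$, where $n_0\ge2$ depends on $K$, we can define $\omega_n\in(0,\pi)$ by
\[
 2\cos\omega_n=\sqrt{r_n}\,\frac{\lambda-b_n}{a_n},
\]
and we have $\sin\omega_n\ge c$ uniformly on $K$. Set
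\[
 z_n=\gamma_ne^{i\omega_n}=X_n+iY_n,\qquad\tau_n=\frac{m_n}{Y_n},\qquad d_n=d(z_n,z_{n+1}).
\]
Note that $2X_n=(\lambda-b_n)m_n$ and $\tau_n\asymp1/a_n$. For $n<n_0$ put $\tau_n=1$.

\begin{theorem}\label{thm:general}
Let $\Gamma_n=1$ for $n\le n_0$, and let $\Gamma_{n+1}\ge e^{d_n}\Gamma_n$ for $n\ge n_0$. Then every gap of $C$ has length at most $4\sqrt{h(\tau,\Gamma)}$, and
\[
 \frac{\epsilon^2}{c\capa_{\tau,\Gamma}(\epsilon)}\le P_C(\lambda,\epsilon)\le c\capa_{\tau,\Gamma}(\epsilon)\qquad(\epsilon>0),
\]
with $c$ independent of $\lambda\in K$ and of $\Gamma$. In particular, if $\sum1/(a_n\Gamma_n)=\infty$, then $\sigma(C)=\RR$ and $\lambda\notin\sigma_p(C)$.
\end{theorem}

To prepare the proof, let $x\in\RR$, and let $u$ be a real sequence with $(Cu)_n=xu_n$ for $n\ge n_0$. Then $v_n=u_n/\sqrt{m_n}$ satisfies
\[
 \gamma_nv_{n+1}+\gamma_{n-1}v_{n-1}=\big(z_n+\bar z_n+(x-\lambda)m_n\big)v_n .
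\]
Define
\[
 Z_n=z_nv_n-\gamma_{n-1}v_{n-1},\qquad Z_n'=z_nv_{n+1}-\gamma_nv_n .
\]
The recurrence reads $\gamma_nv_{n+1}=Z_n+\bar z_nv_n+(x-\lambda)m_nv_n$. Since $e^{i\omega_n}\bar z_n=\gamma_n$ and $\im Z_n=Y_nv_n$, we obtain
\begin{equation}\label{eq:Z}
 Z_n'=e^{i\omega_n}\big(Z_n+(x-\lambda)\tau_n\im Z_n\big),\qquad Z_{n+1}=T_nZ_n' .
\end{equation}
Here $T_n$ is the real-linear map with $T_n1=1$ and $T_nz_n=z_{n+1}$. For $x=\lambda$, the quantity $|Z_n|^2$ is the form $S_n$ of \cite{S1}.

The next proposition is the main step. The gap in it need not contain $\lambda$.

\begin{proposition}\label{prop:key}
Suppose that $C$ has a gap of length greater than $4s$, where $s>0$. Then there is a bounded positive sequence $\{y_n\}$ such that, for large $n$,
\[
 e^{d_n}y_{n+1}\ge y_n+s\tau_n(1+y_n^2).
\]
\end{proposition}

\begin{proof}
Choose an interval $[x_1,x_2]$ disjoint from $\sigma_{ess}(C)$ with $g=x_2-x_1>4s$. The corresponding spectral projection has finite rank.

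\emph{Step 1: the difference of the arguments is bounded.}
For $x\in[x_1,x_2]$ take the solution with $u_{n_0-1}=0$ and $u_{n_0}=1$. The shear $Z\mapsto Z+t\im Z$ acts on arguments as the flow $\Sigma_t$ of $\dot\theta=-\sin^2\theta$. By \eqref{eq:Z}, the formulas
\[
 \theta_{n_0}=\omega_{n_0},\qquad\theta_n'=\Sigma_{(x-\lambda)\tau_n}(\theta_n)+\omega_n,\qquad\theta_{n+1}=\widehat T_n\theta_n'
\]
define arguments of $Z_n$ and $Z_n'$ that are continuous in $x$. Let
\[
 \phi_n=\theta_n(x_1)-\theta_n(x_2),\qquad\phi_n'=\theta_n'(x_1)-\theta_n'(x_2).
\]
The maps $\Sigma_t$ and $\widehat T_n$ are strictly increasing and commute with translation by $\pi$, and $\Sigma_t$ is nonincreasing in $t$. Hence
\[
 0\le\lfloor\phi_n/\pi\rfloor\le\lfloor\phi_n'/\pi\rfloor=\lfloor\phi_{n+1}/\pi\rfloor .
\]

If $\phi_n\ge j\pi$, then $u_n=0$ for at least $j$ values of $x\in[x_1,x_2]$. These are eigenvalues of the section of $C$ with indices $n_0,\ldots,n-1$. In the span of their eigenvectors, the vectors vanishing at $n_0$ and $n-1$ form a space of dimension at least $j-2$. Extended by zero, they satisfy $\|(C-\frac{x_1+x_2}2)u\|\le\frac g2\|u\|$. So the spectral projection of $[x_1,x_2]$ is injective on this space, and $j$ is bounded.

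Thus $\lfloor\phi_n/\pi\rfloor$ is eventually constant. After subtracting a fixed multiple of $\pi$, we may assume that $\phi_n,\phi_n'\in[0,\pi)$ for large $n$. Proposition~\ref{prop:geom} then gives
\begin{equation}\label{eq:step1}
 \phi_n'\le\Psi_{d_n}(\phi_{n+1}).
\end{equation}

\emph{Step 2: averaging.}
For $x\in\{x_1,x_2\}$ put
\[
 \rho_n=\tau_n+\min(1,d_n),\qquad\chi_n=\frac{\tau_n\sin(2\theta_n-\omega_n)}{4\sin\omega_n}.
\]
We claim that
\begin{equation}\label{eq:chi}
 \chi_{n+1}=\frac{\tau_n\sin(2\theta_n+\omega_n)}{4\sin\omega_n}+o(\rho_n)=\chi_n+\frac{\tau_n}2\cos2\theta_n+o(\rho_n).
\end{equation}
The second equality is a trigonometric identity. For indices with $d_n\ge1$, the first holds because $\rho_n\ge1$ and $\tau_n,\tau_{n+1}\to0$. For indices with $d_n<1$, we use \eqref{eq:hyp}, (f) and Proposition~\ref{prop:geom} to get
\begin{gather*}
 \omega_{n+1}=\omega_n+O(d_n),\qquad\frac{\tau_{n+1}}{\tau_n}=\frac{Y_n}{r_nY_{n+1}}=1+O(d_n)+o(1),\\
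 \theta_{n+1}=\theta_n+\omega_n+O(d_n+\tau_n).
\end{gather*}
The error is then $\tau_n(O(d_n)+o(1))=o(\rho_n)$, as claimed.

Since $\theta_n'=\theta_n+\omega_n-(x-\lambda)\tau_n\sin^2\theta_n+O(\tau_n^2)$, formula \eqref{eq:chi} yields
\[
 \theta_n'=\theta_n+\omega_n-(x-\lambda)\Big(\frac{\tau_n}2-\chi_{n+1}+\chi_n\Big)+o(\rho_n).
\]
Let $e_n=(x_2-\lambda)\chi_n(x_2)-(x_1-\lambda)\chi_n(x_1)$. Then $e_n\to0$ and
\begin{equation}\label{eq:step2}
 \phi_n'+e_{n+1}=\phi_n+e_n+\frac g2\tau_n+o(\rho_n).
\end{equation}

\emph{Step 3: absorbing the error.}
Choose $t\in(0,1)$ with $tg>4s$, and let $\eta=(1-t)/3$. We consider only $n$ so large that $|e_n|,|e_{n+1}|\le\eta$. The numbers
\[
 \psi_n=t(\phi_n+e_n)+(1-t)\frac\pi2
\]
then lie in a compact subset of $(0,\pi)$. For $\ell\ge0$ let
\[
 \xi(\ell)=t\big(\Psi_\ell(\phi_{n+1})+e_{n+1}\big)+(1-t)\frac\pi2+\eta\min(1,\ell).
\]
The sine is $1$-Lipschitz, and it is concave on $[0,\pi]$. Therefore, for $\ell\ne1$,
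\[
 \sin\xi(\ell)\ge t\sin\Psi_\ell(\phi_{n+1})+(1-t)-2\eta=t\sin\Psi_\ell(\phi_{n+1})+\eta\ge\xi'(\ell).
\]
As $\xi(0)=\psi_{n+1}$, the comparison theorem for differential equations gives $\xi(\ell)\le\Psi_\ell(\psi_{n+1})$. Take $\ell=d_n$ and apply \eqref{eq:step1} and \eqref{eq:step2}. For large $n$ we find
\[
 \pi>\Psi_{d_n}(\psi_{n+1})\ge\psi_n+\frac{tg}2\tau_n+\eta\min(1,d_n)+o(\rho_n)\ge\psi_n+2s\tau_n .
\]
Put $y_n=\tan(\psi_n/2)$. By convexity of the tangent,
\[
 e^{d_n}y_{n+1}\ge\tan(\psi_n/2+s\tau_n)\ge y_n+s\tau_n(1+y_n^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The bound on gaps follows from Propositions~\ref{prop:key} and~\ref{prop:riccati}.

Let $p$ and $q$ be the formal solutions of $(C-\lambda)p=0$ and $(C-\lambda)q=\delta_0$ with $p_0=1$ and $q_0=0$. Let $u$ be either of them, and take $x=\lambda$ in \eqref{eq:Z}. Then $|Z_n'|=|Z_n|$, and Proposition~\ref{prop:geom} gives $|Z_n'|^2/Y_n\le c\Gamma_n$. Moreover,
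\[
 |Z_n'|^2=\gamma_n^2(v_n^2+v_{n+1}^2-2v_nv_{n+1}\cos\omega_n)\asymp Y_na_n(u_n^2+u_{n+1}^2).
\]
Hence $a_n(u_n^2+u_{n+1}^2)\le c\Gamma_n$ for all $n\ge0$, uniformly on $K$.

Let $f$ be finitely supported with $f_0=1$. The commutator of $C$ with multiplication by $f$ is given by
\[
 ([C,f]u)_n=a_n(f_{n+1}-f_n)u_{n+1}-a_{n-1}(f_n-f_{n-1})u_{n-1},
\]
so
\begin{equation}\label{eq:comm}
 \|[C,f]u\|^2\le2\sum_na_n^2(f_{n+1}-f_n)^2(u_n^2+u_{n+1}^2).
\end{equation}
For the forms defined by $\tau$ and $\Gamma$, we thus have $\|[C,f]u\|^2\le c\,\cE(f)$ and $\|fu\|^2\le c\,\cM(f)$. Also $(C-\lambda)(fp)=[C,f]p$ and $(C-\lambda)(fq)=\delta_0+[C,f]q$. Inserting $fp$ and $fq$ into Proposition~\ref{prop:var} gives the lower and the upper bound for $P_C$, respectively.

The last assertion follows from Proposition~\ref{prop:hardy}, since $\mu(\{\lambda\})\le P_C(\lambda,\epsilon)$.
\end{proof}

To apply Theorem~\ref{thm:general} we need a bound for $d_n$.

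\begin{proposition}\label{prop:dn}
Suppose that
\[
 V_n=\Big[\frac{\gamma_{n+1}^2}{\gamma_n^2}-1\Big]^-+\frac{|\lambda|\,|1-r_n|+|b_{n+1}-r_nb_n|}{a_n}
\]
tends to zero uniformly on $K$. Then, if $n_0$ is large enough,
\[
 d_n\le\log(Y_{n+1}/Y_n)+cV_n\qquad(n\ge n_0,\ \lambda\in K).
\]
\end{proposition}

\begin{proof}
We have $2(X_{n+1}-X_n)=\frac{\alpha_n}{a_n}\big(\lambda(1-r_n)-(b_{n+1}-r_nb_n)\big)$, so $|X_{n+1}-X_n|\le cV_nY_n$. From $Y_n^2=\gamma_n^2-X_n^2$ and $|X_n|\le\gamma_n\le cY_n$ we get $Y_{n+1}^2\ge(1-cV_n)Y_n^2$. Thus $[\log(Y_{n+1}/Y_n)]^-\le cV_n$, and \eqref{eq:hyp} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The $n$th term of the series in (b) equals $r_n[\gamma_{n+1}^2/\gamma_n^2-1]^-$. So, given (f), condition (b) is equivalent to $\sum[\log(\gamma_{n+1}/\gamma_n)]^-<\infty$. Consequently
\begin{equation}\label{eq:G}
 \alpha_n\sim\gamma_n\sim G_n,\quad\text{where}\quad G_n=\gamma_n\exp\Big(-\sum_{k\ge n}\Big[\log\frac{\gamma_{k+1}}{\gamma_k}\Big]^-\Big)
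\end{equation}
is nondecreasing. Proposition~\ref{prop:hardy}, applied to $1/a_n$ and $G_n$ (with $G_0=G_1$), gives $2\kappa\le4\sqrt h\le2\pi\kappa$.

\emph{Parts \textup{(i)} and \textup{(ii)}.}
For (i) take $K=\{0\}$, and for (ii) take the given $K$. In both cases $\sum V_n$ converges uniformly on $K$. By Proposition~\ref{prop:dn}, we may use
\[
 \Gamma_n=\frac{Y_n}{Y_{n_0}}\exp\Big(c\sum_{k=n_0}^{n-1}V_k\Big)\qquad(n\ge n_0)
\]
in Theorem~\ref{thm:general}. The ratio $\Gamma_n/Y_n$ has a positive finite limit, and it is bounded above and below uniformly on $K$. Furthermore,
\[
 \Gamma_n\tau_n=\frac{\Gamma_n}{Y_n}\,r_n\frac{\alpha_n}{a_n},\qquad
 \frac{\Gamma_n}{\tau_n}=\frac{\Gamma_n}{Y_n}\,a_n\alpha_n\sin^2\omega_n .
\]
Hence $h(\tau,\Gamma)\le h$ and $\capa_{\tau,\Gamma}\asymp\capa$, which proves (i) and (ii).

\emph{Part \textup{(iii)}.}
The new pair has the same $m_n$, $r_n$ and $\cM$, while $\widetilde\gamma_{2k-1}=\widetilde\gamma_{2k}=\gamma_{2k}$. So (b) and (f) hold for it, and (d) and (g) are trivial. Put $w_n=a_n\alpha_n$ and $\widetilde w_n=\widetilde a_n\widetilde\alpha_n$. By \eqref{eq:G} and (f),
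\[
 \liminf a_{n+1}/a_n\ge1,\qquad\liminf w_{n+1}/w_n\ge1 .
\]
Since $\widetilde a_{2k-1}\sim\widetilde a_{2k}=a_{2k}$, the first inequality shows that (a), (c) and Carleman's condition are inherited. The second gives
\[
 (1-o(1))w_n\le\widetilde w_n\le(1+o(1))w_{n+1}.
\]
The left inequality yields $\widetilde h\ge h$ and $\widetilde{\capa}\ge c\capa$. The right one yields $\widetilde h\le h$ and $\widetilde{\capa}\le c\capa$, if we replace a test sequence $f$ by $(f_0,f_2,f_3,\ldots)$ and use $m_{n+1}\sim m_n$.

Let $u$ be a real, finitely supported sequence that vanishes at even indices. Define $f_n$ for $n\ge1$ by
\[
 u_{2k+1}=(-1)^k\sqrt{m_{2k+1}}\,f_{2k+1},\qquad f_{2k}=\tfrac12(f_{2k-1}+f_{2k+1}).
\]
Then $\widetilde Cu$ vanishes at odd indices, $(\widetilde Cu)_0=\sqrt{w_0}f_1$, and
\[
 D:=\sum_{k\ge1}(\widetilde Cu)_{2k}^2=\sum_{k\ge1}w_{2k}(f_{2k+1}-f_{2k-1})^2 .
\]

First put $f_0=1/\sqrt{w_0}$. For $\epsilon\le1$ we get
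\begin{align*}
 \|\delta_0-\widetilde Cu\|^2+\epsilon^2\|u\|^2&=w_0(f_1-f_0)^2+D+\epsilon^2\sum_km_{2k+1}f_{2k+1}^2\\
 &\ge c\big(\cE(f)+\epsilon^2\cM(f)\big)\ge c\capa(\epsilon).
\end{align*}
Adding to $u$ a sequence supported on even indices can only increase the left-hand side. So $P_{\widetilde C}(0,\epsilon)\ge c\capa(\epsilon)$ by Proposition~\ref{prop:var}.

Next suppose that $u_n=0$ for $n\le N$, and put $f_0=0$. As $N\to\infty$, uniformly in $u$,
\[
 \cE(f)=\frac14\sum_k(w_{2k-1}+w_{2k})(f_{2k+1}-f_{2k-1})^2\le\Big(\frac12+o(1)\Big)D .
\]
We have $f_{2k}^2=\frac12(f_{2k-1}^2+f_{2k+1}^2)-\frac14(f_{2k+1}-f_{2k-1})^2$ and $m_{2k+1}/w_{2k}=a_{2k}^{-2}\to0$. Therefore
\[
 \cM(f)=\sum_nm_{n+1}f_n^2\ge(2-o(1))\|u\|^2-o(1)D .
\]
Let $0<s<s'<2\sqrt h$. If $N$ is large, these estimates and the definition of $h$ give $\|\widetilde Cu\|\ge s'\|u\|$. By approximation in the graph norm, this holds for every $u$ in the domain that vanishes at even indices and for $n\le N$.

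Conjugation by the diagonal matrix with entries $(-1)^n$ takes $\widetilde C$ to $-\widetilde C$. So the spectral subspace of $[-s,s]$ is the sum of its parts supported on even and on odd indices. The odd part has finite dimension, by the inequality just proved. The operator $\widetilde C$ maps the even part into the odd part, with a kernel of dimension at most one. Hence the whole subspace has finite dimension, and $(-2\sqrt h,2\sqrt h)$ is a gap.
\end{proof}

\begin{remark}\label{rem:contains}
Formula \eqref{eq:G} uses only (b) and (f), and it shows that $\inf\alpha_n>0$. So (e) implies Carleman's condition. By Proposition~\ref{prop:hardy} it also implies $\kappa=0$ and $\capa(0+)=0$, and we recover the theorem of \cite{S1}. If (e) fails, then $\capa(0+)>0$ by \eqref{eq:cap}, and $0$ is an eigenvalue of $\widetilde C$.
\end{remark}

\begin{remark}\label{rem:g}
Assume only (b), (d) and (f), and let $\{\alpha_n\}$ be unbounded. Condition (d) says that $\sum|b_{n+1}m_{n+1}-b_nm_n|/\alpha_n<\infty$. By \eqref{eq:G} and Kronecker's lemma, $b_nm_n/\alpha_n\to0$. This means that $b_n/a_n\to0$, so (g) holds automatically.
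\end{remark}

\section{Special cases}\label{sec:special}

From now on $\alpha_n=a_n$, so that $m_n=r_n=1$ and $\gamma_n=a_n$. We shall use the implication
\begin{equation}\label{eq:carl}
 \sum\Big[\frac{a_{n+1}}{a_n}-1\Big]^-<\infty\ \text{ and }\ \liminf\frac{a_n}n<\infty\quad\Longrightarrow\quad\sum\frac1{a_n}=\infty .
\end{equation}
Indeed, $a_k\le ca_n$ for $k\le n$, so $\sum_{n/2\le k\le n}1/a_k$ does not tend to zero.

\begin{proof}[Proof of Corollary~\ref{cor:B}]
By \eqref{eq:carl} and Remark~\ref{rem:g}, all parts of Theorem~\ref{thm:A} apply, and $\kappa=\liminf a_n/n$. This gives the first bound on gaps.

For the second, take $f_n=F(n/N)$ with $F\in C_c^\infty(0,\infty)$, and let $N\to\infty$. We obtain
\[
 h\le\Big(\limsup_{n\to\infty}\frac{a_n}n\Big)^2\inf_F\frac{\int x^2F'(x)^2\,dx}{\int F(x)^2\,dx}.
\]
The infimum equals $1/4$, the best constant in the classical Hardy inequality.

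Finally, if $a_n=O(n^\beta)$, then \eqref{eq:cap} gives $\capa(\epsilon)\le c(n^{2\beta-1}+\epsilon^2n)$. It remains to choose $n=\lceil\epsilon^{-1/(1-\beta)}\rceil$.
\end{proof}

In the next theorem no series is assumed to converge or to diverge.

\begin{theorem}\label{thm:nosum}
Assume \textup{(a), (g)} and
\[
 \liminf_{n\to\infty}\frac{a_n}n=0,\qquad[a_{n+1}-a_n]^-\to0,\qquad b_{n+1}-b_n\to0 .
\]
Then $C$ is self-adjoint and $\sigma(C)=\RR$.
\end{theorem}

\begin{proof}
If $\sum1/a_n$ were finite, then so would be $\sum[a_{n+1}/a_n-1]^-$, contradicting \eqref{eq:carl}. So Carleman's condition holds.

Take $K=\{0\}$. Then $V_n=o(1/a_n)$, $Y_n\le a_n$ and $\tau_n=1/Y_n$. Suppose that there is a gap. Propositions~\ref{prop:key} and~\ref{prop:dn} give $s>0$ and a bounded positive sequence $\{y_n\}$ with
\[
 Y_{n+1}y_{n+1}\ge e^{-cV_n}(Y_ny_n+s)=Y_ny_n+s-o(1).
\]
Thus $a_ny_n\ge sn/2$ for large $n$, which contradicts $\liminf a_n/n=0$.
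\end{proof}

The two-periodic perturbations of $n^\beta$ studied in \cite{DJMP} have a gap. Multiplying them by a small constant shows that Theorem~\ref{thm:nosum} fails if $[a_{n+1}-a_n]^-$ is only assumed to be bounded by a small number.

Theorem~\ref{thm:general} also excludes eigenvalues in cases not covered by (a)--(g). If $b_n/a_n$ has a nonzero limit, those conditions force $\{\alpha_n\}$ to converge, by Remark~\ref{rem:g} and \eqref{eq:G}. They therefore force $a_{n+1}/a_n\to1$. No such regularity is needed below.

\begin{theorem}
Let $\{a_n\}$ be nondecreasing and unbounded, and let $b_n=\varrho a_n$ with $|\varrho|<2$. Put $\nu=2/\sqrt{4-\varrho^2}$. If $\sum a_n^{-1-\nu}=\infty$, then $C$ is self-adjoint, $\sigma(C)=\RR$ and $\sigma_p(C)=\emptyset$.
\end{theorem}

\begin{proof}
Carleman's condition is clear. Fix $\lambda\in\RR$. We have $z_n=z(a_n)$, where $z(t)=te^{i\omega(t)}$ and $2\cos\omega(t)=\lambda/t-\varrho$. For large $t$,
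\[
 \frac{|z'(t)|}{\im z(t)}=\frac{\sqrt{1+t^2\omega'(t)^2}}{t\sin\omega(t)}\le\frac\nu t+\frac c{t^2}.
\]
Hence $d_n\le\nu\log(a_{n+1}/a_n)+c(1/a_n-1/a_{n+1})$, and Theorem~\ref{thm:general} applies with $\Gamma_n\asymp a_n^\nu$.
\end{proof}

\section{Applications of Corollary~\ref{cor:B}}\label{sec:appl}

\subsection{Birth and death processes}
Consider rates $\lambda_n>0$, $\mu_{n+1}>0$ $(n\ge0)$ and $\mu_0\ge0$. The generator
\[
 (Qu)_n=\mu_nu_{n-1}-(\lambda_n+\mu_n)u_n+\lambda_nu_{n+1},\qquad u_{-1}=0,
\]
acts on its maximal domain in the $\ell^2$ space with weights $\lambda_0\cdots\lambda_{n-1}/(\mu_1\cdots\mu_n)$. In \cite[Section~5]{S1} its spectrum was identified for almost monotonic rates with $\sum1/\lambda_n=\infty$. The same squaring argument now covers all subquadratic rates.

\begin{theorem}\label{thm:bd}
Let $\{t_n\}=(\mu_1,\lambda_1,\mu_2,\lambda_2,\ldots)$. Assume that $t_n\to\infty$, $\sum[t_{n+1}/t_n-1]^-<\infty$ and $\liminf t_n/n^2=0$. Then $Q$ is self-adjoint and $\sigma(Q)=(-\infty,0]$.
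\end{theorem}

\begin{proof}
A diagonal unitary map takes $-Q$ to the Jacobi matrix $J$ with weights $\sqrt{\lambda_n\mu_{n+1}}$ and diagonal $\lambda_n+\mu_n$. Let $B$ be the Jacobi matrix with zero diagonal and weights $\sqrt{\mu_0},\sqrt{\lambda_0},\sqrt{\mu_1},\sqrt{\lambda_1},\ldots$, where the first weight is omitted if $\mu_0=0$. By Corollary~\ref{cor:B}, $B$ is self-adjoint and $\sigma(B)=\RR$.

The operator $B$ interchanges sequences supported on even and on odd indices. So $B^2$ splits into two self-adjoint parts, which are unitarily equivalent off their kernels. Each of them therefore has spectrum $[0,\infty)$. One of them agrees with $J$ on finitely supported sequences. If $J$ were not self-adjoint, all its self-adjoint realizations would have discrete spectrum (see \cite{Si}). Hence $J$ is self-adjoint and equal to that part.
\end{proof}

\subsection{The one-quarter class}

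\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $J$ have weights $a_n$ and diagonal $a_{n-1}+a_n$. It is self-adjoint, because $u_n=(-1)^n$ solves $Ju=0$ and is not in $\ell^2$ (see \cite[Theorem~3]{Si}). The operator $C$ is a compact perturbation of $J-M$. So $C$ is self-adjoint and $\sigma_{ess}(C)=\sigma_{ess}(J)-M$.

If $\liminf a_n/n^2=0$, apply Theorem~\ref{thm:bd} with $\lambda_n=\mu_{n+1}=a_n$ and $\mu_0=0$. It gives $\sigma(J)=[0,\infty)$.

Otherwise $a_n\ge c(n+1)^2$. For $u_n=(-1)^nf_n$, inequality \eqref{eq:parts} with $M_n=n+1$ yields
\[
 \|u\|^2\le4\sum_n(n+1)^2(f_{n+1}-f_n)^2\le c\sum_na_n(f_{n+1}-f_n)^2=c\langle Ju,u\rangle .
\]
So $0\notin\sigma(J)$, and $-M\notin\sigma_{ess}(C)$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $b_n\equiv0$. We begin with the two constants in Corollary~\ref{cor:B}.

\begin{example}
For $a_n=n+1$ we have $\kappa=1$. By Theorem~\ref{thm:A}, the matrix $\widetilde C$ has the gap $(-1,1)$, while $\widetilde a_n/n\to1$. So the constant $2$ is attained.
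\end{example}

\begin{example}
Let $s,\eta>0$ with $s+\eta<\pi/2$. Choose an even integer $L$ such that
\[
 L\tan\eta\ge\tan(s+\eta)+s/\cos^2(s+\eta).
\]
Let $a_n$ be the least of the numbers $L,L^2,L^3,\ldots$ that is at least $n$. Then $\liminf a_n/n=1$. Also $a_{2k-1}=a_{2k}$, so $\widetilde C=C$. The sequence $y_n=\tan(\eta+sn/a_n)$ satisfies
\[
 \frac{a_{n+1}}{a_n}y_{n+1}\ge y_n+\frac s{a_n}(1+y_n^2).
\]
This follows from convexity of the tangent if $a_{n+1}=a_n$, and from the choice of $L$ otherwise. By Proposition~\ref{prop:riccati} and Theorem~\ref{thm:A}(iii), $(-2s,2s)$ is a gap. Since $s$ can be arbitrarily close to $\pi/2$, the constant $2\pi$ cannot be lowered.
\end{example}

Unbounded Jacobi matrices with singular spectrum were constructed in \cite{CJ} and \cite{Br}. In our last result the weights are monotonic, and the dimension of $\mu$ is the least that Corollary~\ref{cor:B} permits. The idea of randomizing the positions of sparse perturbations is taken from Zlatoš \cite{Z}.

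\begin{theorem}\label{thm:stairs}
For every $\beta\in(0,1)$ there is a nondecreasing sequence with $a_n\le n^\beta$ $(n\ge1)$ and $a_n=n^{\beta+o(1)}$ such that $\sigma(C)=\RR$ and the following holds.
\begin{enumerate}
\item[(i)] If $\beta\le1/2$, then $\mu$ is purely singular continuous, and for $\mu$-almost every $x$
\[
 \lim_{\epsilon\to0}\frac{\log\mu([x-\epsilon,x+\epsilon])}{\log\epsilon}=\frac{1-2\beta}{1-\beta}.
\]
\item[(ii)] If $\beta>1/2$, then $\mu$ is pure point.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N_j=(j+1)!$, $A_j=N_j^\beta$ and $k_0=0$. Let $k_1,k_2,\ldots$ be independent random variables, with $k_j$ uniform on $\{N_j,\ldots,2N_j-1\}$. Put $a_n=A_j$ for $k_j\le n<k_{j+1}$. The growth conditions hold, and $\sigma(C)=\RR$ by Corollary~\ref{cor:B}. Let $p_n(x)$ be the formal solution of $Cp=xp$ with $p_0=1$. We first show that, almost surely,
\begin{equation}\label{eq:decay}
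 p_n(x)^2\le n^{-2\beta+o(1)}\quad\text{for $\mu$-almost every $x\ne0$.}
\end{equation}

Fix a bounded open interval $I$ with $0\notin\bar I$, and $j_0\ge3$ with $A_{j_0}>\sup_I|x|$. Let $x\in I$ and $j\ge j_0$, and use \eqref{eq:Z} with $\lambda=x$ and $u=p(x)$. For $k_j\le n<k_{j+1}$, the point $z_n=x/2+iY_n$ does not depend on $n$. Neither does
\[
 S_j(x)=|Z_n|^2=A_j^2(p_n^2+p_{n+1}^2)-xA_jp_np_{n+1}\asymp a_n^2(p_n^2+p_{n+1}^2).
\]
At the end of this block, $T_n$ multiplies imaginary parts by $L_j=Y_{k_{j+1}}/Y_{k_j}$, where $1\le L_j\le cj$. So $S_{j+1}=S_jF_j(\vartheta_j)$, where
\[
 F_j(\theta)=\cos^2\theta+L_j^2\sin^2\theta,\qquad\vartheta_j=\arg Z_{k_j}+(k_{j+1}-k_j)\omega_{k_j}.
\]

Let $\mu^{(j)}$ be the spectral measure obtained by setting $a_n=A_j$ for all $n\ge k_j$. By the formula for eventually constant coefficients (see e.g.\ \cite{DN}), it is absolutely continuous on $(-2A_j,2A_j)$ with density
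\[
 W_j(x)=\frac{\sqrt{4A_j^2-x^2}}{2\pi S_j(x)}.
\]
Therefore
\[
 \frac{W_{j+1}}{W_j}=\frac{L_j}{F_j(\vartheta_j)},\qquad
 \frac{\sqrt{S_{j+1}}\,W_{j+1}}{\sqrt{S_j}\,W_j}=\frac{L_j}{\sqrt{F_j(\vartheta_j)}}.
\]
The $\pi$-periodic functions $L_j/F_j$ and $L_j/\sqrt{F_j}$ are bounded by $L_j$, and their variation over a period is at most $2L_j$. The first has mean $1$. The second is at most $\min(L_j,1/|\sin\theta|)$, so its mean is at most $c\log j$.

Condition on $k_1,\ldots,k_j$ and on the parity of $k_{j+1}$. Then $\vartheta_j$ is uniformly distributed, modulo $\pi$, on an arithmetic progression with $N_{j+1}/2$ terms and step $|2\omega_{k_j}-\pi|\asymp1/A_j$. Comparing a Riemann sum with the integral, we see that the conditional expectation of either function differs from its mean by at most
\[
 cL_j\big(1/A_j+A_j/N_{j+1}\big).
\]
This bound is summable in $j$. Hence, uniformly on $I$,
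\[
 \mathbb E\big[\sqrt{S_i(x)}\,W_j(x)\big]\le(c\log i)^i\qquad(j_0\le i\le j).
\]

The moments of $\mu^{(j)}$ converge to those of $\mu$, and the moment problem is determinate. So $\mu^{(j)}\to\mu$ weakly. As $I$ is open, Fatou's lemma gives
\[
 \mathbb E\int_I\sqrt{S_i}\,d\mu\le(c\log i)^i .
\]
Thus, almost surely, $\sum_i(2c\log i)^{-i}\sqrt{S_i(x)}<\infty$ for $\mu$-almost every $x\in I$. Since $(2c\log i)^i=N_i^{o(1)}$, and countably many intervals $I$ cover $\RR\setminus\{0\}$, we obtain \eqref{eq:decay}. Fix a sequence for which it holds.

If $\beta>1/2$, then $\mu$-almost every $x\ne0$ is an eigenvalue. This proves (ii).

Let $\beta\le1/2$ and $s=(1-2\beta)/(1-\beta)$. Since $\sum a_n^{-2}=\infty$, the measure $\mu$ has no atoms. Take $x$ satisfying \eqref{eq:decay}, $n=\lceil\epsilon^{-1/(1-\beta)}\rceil$ and $f_k=\max(0,1-k/n)$. By \eqref{eq:decay} and \eqref{eq:comm},
\[
 \|fp\|^2\le n^{1-2\beta+o(1)},\qquad\|(C-x)(fp)\|^2\le n^{-1+o(1)}.
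\]
So $P_C(x,\epsilon)\ge\epsilon^{s+o(1)}$ by Proposition~\ref{prop:var}.

On the other hand, $\mu([x-R,x+R])\le cR^s$ for all $R>0$. This is Corollary~\ref{cor:B} if $\beta<1/2$, and it is trivial if $\beta=1/2$. Fix $\eta\in(0,1)$ and let $R=\epsilon^{1-\eta}$. The complement of $[x-R,x+R]$ contributes at most $c\epsilon^2R^{s-2}=c\epsilon^{s+\eta(2-s)}$ to $P_C(x,\epsilon)$. Consequently
\[
 R^{s/(1-\eta)+o(1)}\le\mu([x-R,x+R])\le cR^s\qquad(R\to0).
\]
Letting $\eta\to0$ gives the limit in (i). Since $s<1$, the symmetric derivative of $\mu$ is infinite $\mu$-almost everywhere, so $\mu$ is singular.
\end{proof}

\end{document}
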